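\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Weighted $d$-intervals and a game]{Covers of weighted $d$-intervals from a game of points and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-\emph{interval} is a subset of the line made up of at most $d$ compact intervals. Aharoni, Kaiser and Zerbib proved that weighted families of $d$-intervals satisfy $\tau_w^*\le 2d\nu_w$, and hence $\tau_w\le 2d^2\nu_w$. We prove their inequality by one application of the minimax theorem and one double count. The inductive step of the earlier proofs (a weighted Tur\'an theorem, a local ratio recursion, or a greedy coloring) is not needed. Combined with the KKM theorem, the same argument gives their conjectured bound $\tau_w\le d^2\nu_w$.
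\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$d$-interval} we mean a nonempty subset of the real line with at most $d$ components, each a compact interval or a single point. Throughout, $H$ is a finite nonempty hypergraph of $d$-intervals, identified with its set of edges. For $F\subseteq H$, let $L(F)$ be the set of left endpoints of the components of the edges in $F$. Thus $|L(F)|\le d|F|$.

A \emph{matching} is a possibly empty set of pairwise disjoint edges. It \emph{covers} the points in its union, and it is \emph{maximal} if every edge of $H$ meets this union. We write $\nu$ for the largest size of a matching, and $\tau$ for the smallest size of a set of points meeting every edge.

Topological arguments of Tardos \cite{tardos} (for $d=2$) and Kaiser \cite{kaiser} show that $\tau\le(d^2-d+1)\nu$. Alon \cite{alon} obtained $\tau\le 2d^2\nu$ without topology, by way of the fractional covering number. Aharoni, Kaiser and Zerbib \cite{akz} extended Alon's bounds to the following weighted parameters. As in their paper, $f[S]$ stands for $\sum_{s\in S}f(s)$.

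\begin{definition}
Let $w$ assign a positive integer to each edge of $H$. A \emph{fractional $w$-cover} is a finitely supported function $g:\mathbb{R}\to\mathbb{R}_{\ge0}$ with $g[e]\ge w(e)$ for every $e\in H$. Its \emph{size} is $g[\mathbb{R}]$, and it is a \emph{$w$-cover} if its values are integers. The least sizes of a $w$-cover and of a fractional $w$-cover are $\tau_w(H)$ and $\tau_w^*(H)$. The largest value of $w[M]$ on a matching $M$ is $\nu_w(H)$.
\end{definition}

Edges of weight $0$ would affect none of these three numbers, so nothing is lost by excluding them. The main result of \cite{akz} is:

\begin{theorem}[{\cite[Theorem 1.7]{akz}}]\label{main}
$\tau_w^*(H)\le 2d\,\nu_w(H)$.
\end{theorem}

A rounding argument turns this into a bound on integral covers.

\begin{corollary}[{\cite[Theorem 1.8 and Corollary 1.9]{akz}}]\label{integral}
$\tau_w(H)\le d\,\tau_w^*(H)\le 2d^2\nu_w(H)$.
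\end{corollary}

For lower bounds on such ratios, see \cite{bgms,matousek}.

The earlier proofs of Theorem \ref{main} known to us all have three steps.
\begin{enumerate}
\item LP duality replaces the cover by a fractional matching.
\item A count of endpoints shows that the edges of this fractional matching have few neighbors on average.
\item An induction extracts a matching of large weight.
\end{enumerate}
In \cite{akz}, step (3) is a weighted and directed Tur\'an theorem, proved there for the purpose. Theorem \ref{main} also follows from the earlier work of Bar-Yehuda, Halld\'orsson, Naor, Shachnai and Shapira \cite{bhnss}, where step (3) is a local ratio recursion on the weights. The shortest route we know in the literature is through coloring. One clears denominators, duplicates edges, repeatedly removes an edge with few neighbors, colors greedily in the reverse order as in Gy\'arf\'as \cite{gyarfas}, and keeps the heaviest color class. (See \cite{cw} for this passage from colorings to weighted bounds.)

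Our proof has no third step. We use duality in the form of the minimax theorem, for a game in which one player picks a point and the other picks \emph{a whole matching}. The first player's optimal strategy is the required cover. If it were not, the second player's optimal strategy would give a random maximal matching among the deficient edges, and a single unweighted count of endpoints rules this out. No edges are duplicated, ordered or colored, and no heavy matching has to be constructed. The game may be exponentially large, so unlike \cite{bhnss} we obtain no efficient algorithm.

The endpoint count goes back to \cite{gyarfas,alon}, and subtracting prices of points from the weights is the usual device of Lagrangian relaxation. What we believe to be new is the use of these on pairs of matchings, so that duality also does the work of step (3).

It was conjectured in \cite[Conjecture 1.10]{akz} that $\tau_w\le d^2\nu_w$. For $d=1$ this is classical, since interval matrices are totally unimodular. Our argument, combined with a topological one, gives the remaining cases, which to our knowledge were open.

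\begin{theorem}\label{square}
If $d\ge2$, then
\[
\tau_w(H)\le 2d\,\nu_w(H)+(d^2-2d)\,\nu(H)\le d^2\nu_w(H).
\]
\end{theorem}

Section \ref{sec.count} contains the count, and Section \ref{sec.game} deduces Theorem \ref{main} and Corollary \ref{integral} from it. These two sections make up the whole of the simplified proof. Section \ref{sec.kkm} is needed only for Theorem \ref{square}.

\section{Random maximal matchings}\label{sec.count}

The only property of intervals used for Theorem \ref{main} is that when two of them meet, their intersection starts at the left endpoint of one of them.

\begin{lemma}\label{count}
Let $M$ be a random maximal matching of $H$, with any distribution. Then some point of $L(H)$ is covered by $M$ with probability at least $\frac1{2d}$.
\end{lemma}

\begin{proof}
Let $q$ be the largest probability with which a point of $L(H)$ is covered, and let $M'$ be an independent copy of $M$. Put
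\[
X=\Bigl|L(M)\cap\bigcup M'\Bigr|,\qquad X'=\Bigl|L(M')\cap\bigcup M\Bigr|.
\]
Every $e\in M$ meets $\bigcup M'$. The leftmost point of $e\cap\bigcup M'$ lies in $L(M)$ or in $L(M')$, so it is counted by $X$ or by $X'$. Different edges of $M$ give different points. By symmetry and independence,
\[
\E|M|\le \E X+\E X'=2\,\E X\le 2q\,\E|L(M)|\le 2dq\,\E|M|.
\]
Since $M$ is never empty, $q\ge\frac1{2d}$.
\end{proof}

\section{Weighted covers}\label{sec.game}

We use von Neumann's minimax theorem, which is equivalent to LP duality.

\begin{theorem}[\cite{vn}]\label{minimax}
For every finite real payoff matrix there are a number $v$ and probability distributions $\pi$ on the rows and $\mu$ on the columns with the following properties. Every row has expected payoff at most $v$ against $\mu$, and $\pi$ has expected payoff at least $v$ against every column.
\end{theorem}

It follows that every row in the support of $\pi$ has expected payoff exactly $v$ against $\mu$.

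\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\nu_w(H)$. The rows of our game are the matchings $M$, the columns are the points $p\in L(H)$, and the payoff is
\[
w[M]-2dK\cdot\mathbf{1}(M\text{ covers }p).
\]
Take $v,\pi,\mu$ from Theorem \ref{minimax}. We claim that $g=2dK\mu$, which has size $2dK$, is a fractional $w$-cover.

Put $u(e)=w(e)-g[e]$. The expected payoff of a matching $M$ against $\mu$ is $u[M]$. So $u[M]\le v$ for every matching, with equality on the support of $\pi$.

Suppose that $H^+=\{e\in H: u(e)>0\}$ is nonempty. A single edge is a matching, so $v>0$. Draw $M$ from $\pi$. Then $M\cap H^+$ is a maximal matching of $H^+$, since its $u$-weight is at least $v$ and adding an edge of $H^+$ would raise it above $v$. By Lemma \ref{count}, applied to $H^+$, some $p\in L(H)$ is covered by $M$ with probability at least $\frac1{2d}$. Against this column, $\pi$ has expected payoff at most $K-2dK\cdot\frac1{2d}=0<v$, a contradiction.
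\end{proof}

For completeness we include the rounding, which is the sampling argument of \cite{alon,akz}.

\begin{proof}[Proof of Corollary \ref{integral}]
Let $g$ be a fractional $w$-cover. Cut $(0,\,d\,g[\mathbb{R}]]$ into consecutive half-open segments of lengths $d\,g(p)$, one for each point $p$ of the support, taken from left to right. Let $g'(p)$ be the number of integers in the segment of $p$, so that $g'[\mathbb{R}]\le d\,g[\mathbb{R}]$. Every edge $e$ has a component $I$ with $d\,g[I]\ge w(e)$. The segments of the points of $I$ form one half-open segment of length at least $w(e)$, which contains at least $w(e)$ integers. Hence $g'$ is a $w$-cover and $\tau_w\le d\tau_w^*$. Now apply Theorem \ref{main}.
\end{proof}

\section{The bound $d^2$ using KKM}\label{sec.kkm}

In the proof of Lemma \ref{count}, a left endpoint common to both matchings was counted twice. We first make use of this slack. For a $d$-interval $e$ and a point $p$, let
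\[
a(e,p)=\begin{cases}
\frac12&\text{if $p$ is the left endpoint of a component of $e$,}\\
1&\text{if $p$ is any other point of $e$,}\\
0&\text{if $p\notin e$.}
\end{cases}
\]
For a matching $M$, put $a(M,p)=\sum_{e\in M}a(e,p)$.

\begin{lemma}\label{half}
There is a function $g:L(H)\to\mathbb{R}_{\ge0}$ of size $2d\,\nu_w(H)$ such that $\sum_p g(p)a(e,p)\ge w(e)$ for every $e\in H$.
\end{lemma}

\begin{proof}
In the proof of Lemma \ref{count}, take instead
\[
q=\max_{p\in L(H)}\E\,a(M,p),\quad X=\sum_{p\in L(M)}a(M',p),\quad X'=\sum_{p\in L(M')}a(M,p).
\]
The leftmost point of $e\cap\bigcup M'$ still contributes $1$ to $X+X'$. It does so as a single term if it lies in just one of $L(M)$ and $L(M')$, and as two halves if it lies in both. The same chain of inequalities gives $q\ge\frac1{2d}$.

Now run the proof of Theorem \ref{main} with payoff $w[M]-2dK\,a(M,p)$ and with $u(e)=w(e)-\sum_p g(p)a(e,p)$. If $H^+$ were nonempty, we would get a point $p$ with $\E\,a(M,p)\ge\E\,a(M\cap H^+,p)\ge\frac1{2d}$, and the same contradiction.
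\end{proof}

Let $\Delta=\{x\in\mathbb{R}_{\ge0}^n: x_1+\dots+x_n=1\}$. Our topological tool is the theorem of Knaster, Kuratowski and Mazurkiewicz.

\begin{theorem}[KKM \cite{kkm}]\label{kkm}
Let $A_1,\dots,A_n$ be closed subsets of $\Delta$. If every $x\in\Delta$ lies in some $A_t$ with $x_t>0$, then $A_1\cap\dots\cap A_n\ne\emptyset$.
\end{theorem}

As in \cite[Section 5]{akz}, we cut the line into cells and replace each edge by the cells it occupies. The difference is that we balance the cells with respect to the coefficients $a$.

\begin{proof}[Proof of Theorem \ref{square}]
Assume that all edges lie in $(0,1)$, and let $n=\tau_w(H)$. For $x\in\Delta$ and $0\le t\le n$, put $p_t=x_1+\dots+x_t$.

Let $T$ range over the $d$-intervals with all endpoints in $\{1,\dots,n\}$, and write $|T|$ for the total length of $T$. Let $U(T,x)$ be the union of the open intervals $(p_{i-1},p_j)$ over the components $[i,j]$ of $T$. If $j<i'$ then $p_j\le p_{i'-1}$, so disjoint sets $T$ give disjoint sets $U(T,x)$. Define $B_T$ to be the set of $x\in\Delta$ such that
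\begin{itemize}
\item $x_j>0$ for every component $[i,j]$ of $T$, and
\item $U(T,x)$ contains an edge $h\in H$ with $w(h)\ge|T|+1$.
\end{itemize}
Since edges are compact, $B_T$ is open in $\Delta$.

\begin{assertion}\label{cover}
The sets $B_T$ cover $\Delta$.
\end{assertion}

\begin{proof}
Fix $x$. The points $p_1,\dots,p_{n-1}$, taken with multiplicity, are too few to form a $w$-cover. So some edge $h$ contains at most $w(h)-1$ of them. For each component $[\alpha,\beta]$ of $h$, let $i$ be the least index with $p_i\ge\alpha$ and let $j$ be the least index with $p_j>\beta$. Then $1\le i\le j\le n$, $x_j>0$ and $[\alpha,\beta]\subset(p_{i-1},p_j)$. Moreover, the component contains the $j-i$ points $p_i,\dots,p_{j-1}$. Let $T$ be the union of these intervals $[i,j]$. Then $|T|\le w(h)-1$ and $h\subset U(T,x)$, so $x\in B_T$.
\end{proof}

Choose continuous functions $\varphi_T:\Delta\to\mathbb{R}_{\ge0}$ that are positive exactly on $B_T$, and put
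\[
\ell_t(x)=\sum_T\varphi_T(x)\,a(T,t)\qquad(1\le t\le n).
\]
By Assertion \ref{cover}, $\max_t\ell_t(x)>0$ for every $x$.

\begin{assertion}\label{balance}
There is an $x\in\Delta$ with $\ell_1(x)=\dots=\ell_n(x)$.
\end{assertion}

\begin{proof}
We apply Theorem \ref{kkm} to the closed sets $A_t=\{x:\ell_t(x)=\max_s\ell_s(x)\}$. Given $x$, let $t$ be the largest index with $x\in A_t$. It suffices to show that $x_t>0$. If $x_t=0$, then every $T$ contributing to $\ell_t(x)$ has $t$ in one of its components, but not as the right endpoint. Such a $T$ contains $[t,t+1]$, so $a(T,t+1)=1$. Thus $t<n$ and $\ell_{t+1}(x)\ge\ell_t(x)$, contrary to the choice of $t$.
\end{proof}

Fix this $x$, and let $\T=\{T:x\in B_T\}$. For $T\in\T$, let $h_T$ be an edge witnessing $x\in B_T$, and put $f(T)=\varphi_T(x)/\ell_1(x)$. Then $\sum_{T\in\T}f(T)a(T,t)=1$ for $t=1,\dots,n$. Give each $T\in\T$ the positive integer weight
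\[
w'(T)=2d\sum_{t=1}^n a(T,t).
\]
A component $[i,j]$ contributes $j-i+\frac12$ to this sum, so
\begin{equation}\label{weights}
w'(T)\le 2d|T|+d^2\le 2d\,w(h_T)+d^2-2d.
\end{equation}
Let $g$ be the function given by Lemma \ref{half} for $\T$ and $w'$. It is supported on $\{1,\dots,n\}$, and therefore
\[
2dn=\sum_{T\in\T}f(T)w'(T)\le\sum_{t=1}^n g(t)\sum_{T\in\T}f(T)a(T,t)=\sum_{t=1}^n g(t)=2d\,\nu_{w'}(\T).
\]
So $\T$ has a matching $N$ with $w'[N]\ge n$. The edges $h_T$, $T\in N$, lie in disjoint sets $U(T,x)$, and hence form a matching of $H$. Summing \eqref{weights} over $N$ and using $d^2-2d\ge0$, we obtain $n\le 2d\,\nu_w(H)+(d^2-2d)\nu(H)$. The second inequality of the theorem holds because $\nu\le\nu_w$.
\end{proof}

\end{document}
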